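\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=magenta]{hyperref}

\setenumerate{label=\textup{(\alph*)},itemsep=3pt}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\concat}{{}^\smallfrown}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{A parity argument for filters on a countable vector space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E05; Secondary 15A03}

\begin{document}

\begin{abstract}
We give a short proof of Smythe's theorem that $(p^+)$-filters on a countable vector space admit diagonalizations along supports, and so are spread and, over finite fields, strong. A parity count replaces the use of stable ordered-union ultrafilters and the local Milliken--Taylor theorem. We also show, in $\ZFC$ and over every countable field, that all $(p^+)$-filters are strong and strategic.
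\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite or countably infinite field, and let $E$ be the $F$-vector space with basis $(e_n)_{n\in\omega}$. Our notation is that of Smythe \cite{local,filters}. The \emph{support} of a nonzero vector $v=\sum a_ne_n$ is $\supp(v)=\{n:a_n\neq0\}$, and we abbreviate its least and greatest elements by $\min v$ and $\max v$. Write $u<w$ for $\max u<\min w$. A \emph{block sequence} is a $<$-increasing sequence of nonzero vectors; the infinite ones form $E^{[\infty]}$ and the finite ones $E^{[<\infty]}$. Similarly, $\FIN^{[<\infty]}$ consists of the finite sequences $a_0<\dots<a_{n-1}$ of nonempty finite subsets of $\omega$, the empty sequence included. Supports of sequences are taken termwise, and $\sqsubseteq$ means ``is an initial segment of''.

The letters $W,X,Y,Z$ stand for infinite block sequences, and $\spn X$ is the set of nonzero vectors in the span of $X$. We write $X\preceq Y$ if $\spn X\subseteq\spn Y$, and $X\preceq^*Y$ if this holds for a tail of $X$. The tails of $X$ supported above a number $n$, or above a finite sequence $\vec x$ or $\vec a$, are $X/n$, $X/\vec x$ and $X/\vec a$. Recall that every infinite-dimensional subspace contains an infinite block sequence, and that $v\in\spn X$ and $\min v>n$ imply $v\in\spn{X/n}$. We ignore the zero vector when treating subspaces as sets.

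\begin{defn}
A \emph{block filter} is a proper filter $\LF$ on $E\setminus\{0\}$ which contains the finite-codimensional subspaces and has a base of sets $\spn X$. A set $D\subseteq E$ is \emph{$\LF$-dense} if $D\cap\spn X$ contains an infinite-dimensional subspace whenever $\spn X\in\LF$. The filter $\LF$ is:
\begin{enumerate}
\item \emph{full} if it contains every $\LF$-dense set;
\item a \emph{$(p)$-filter} if any countably many $\spn{X_n}\in\LF$ admit an $\spn X\in\LF$ with $X\preceq^*X_n$ for all $n$;
\item a \emph{strong $(p)$-filter} if any family $\spn{X_{\vec x}}\in\LF$, indexed by $\vec x\in E^{[<\infty]}$, admits an $\spn X\in\LF$ with $X/\vec x\preceq X_{\vec x}$ for all $\vec x\sqsubseteq X$;
\item \emph{spread} if any nonempty intervals $I_0<I_1<\cdots$ in $\omega$ admit an $\spn{(x_n)}\in\LF$ such that each $n$ has an $m$ with $I_0<\supp(x_n)<I_m<\supp(x_{n+1})$.
\end{enumerate}
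A full (strong) $(p)$-filter is called a \emph{(strong) $(p^+)$-filter}.
\end{defn}

Note that (c) implies (b): take $X_{\vec x}\preceq X_0,\dots,X_{|\vec x|}$.

These properties arose in connection with games in which player II builds a block sequence $(y_k)$, the \emph{outcome}, one vector at a time. In the \emph{asymptotic game} $F[X]$, player I first names $n_k\in\omega$, and II must choose $y_k\in\spn{X/n_k}$. In the \emph{Gowers game} $G[X]$, player I names $Y_k\preceq X$, and II must choose $y_k\in\spn{Y_k}$. The \emph{restricted Gowers game} $G_\LF[X]$ further requires $\spn{Y_k}\in\LF$.

\begin{defn}
Let $\LF$ be a block filter.
\begin{enumerate}
\item $\LF$ is \emph{strategic} (respectively, \emph{$+$-strategic}) if, for all $\spn X\in\LF$, each strategy for II in $G[X]$ (respectively, $G_\LF[X]$) has an outcome whose span is in $\LF$.
\item $\LF$ satisfies the \emph{local Rosendal dichotomy} if each analytic $\A\subseteq E^{[\infty]}$ admits an $\spn X\in\LF$ such that I can force the outcome of $F[X]$ out of $\A$, or II can force the outcome of $G[X]$ into $\A$.
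\end{enumerate}
\end{defn}

Localizing a theorem of Rosendal \cite{Rosendal}, Smythe proved that every $(p^+)$-filter satisfies this dichotomy \cite[Theorem 1.1]{local}. He also obtained the implications
\[
\text{strategic $(p^+)$}\ \Rightarrow\ \text{strong $(p^+)$}\ \Rightarrow\ \text{spread $(p^+)$}\ \Rightarrow\ (p^+).
\]
The paper \cite{filters} asks which implications reverse, and its central result in that direction is the following.\footnote{Numbered references to \cite{filters} are to the arXiv version dated October 3, 2021.}

\begin{thm}[Theorem 4.2 and Corollaries 4.4 and 4.5 in \cite{filters}]\label{thm:main}
Let $\LF$ be a $(p^+)$-filter on $E$.
\begin{enumerate}
\item If $\spn{X_{\vec a}}\in\LF$ for each $\vec a\in\FIN^{[<\infty]}$, then there is a $\spn Z\in\LF$ such that $Z/\vec a\preceq X_{\vec a}$ for all $\vec a\sqsubseteq\supp(Z)$.
\item $\LF$ is spread.
\item If $F$ is finite, then $\LF$ is a strong $(p^+)$-filter.
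\end{enumerate}
\end{thm}

The proof in \cite{filters} rests on two earlier theorems. The first is that the supports of a $(p^+)$-filter generate a stable ordered-union ultrafilter \cite[Theorem 6.3]{local}. The second is Blass's theorem \cite[Theorem 4.2]{Blass} that such ultrafilters contain homogeneous sets for analytic partitions of block sequences, a local form of the Milliken--Taylor theorem. In \S\ref{sec:gaps} we prove Theorem \ref{thm:main} from the definitions, applying the $(p)$-property once and fullness once. The only Ramsey theory needed is that an infinite sequence of integers has a subsequence of constant parity.

Counting gaps modulo $2$ is not our idea. It occurs in the analysis of Hindman's theorem by Blass, Hirst and Simpson \cite{BHS}. Closest to our argument is Krautzberger's proof that stable union ultrafilters are Ramsey for pairs \cite{Krautzberger}, which follows the strategy of \cite{Blass} and, after a preliminary thinning, uses the parity of a number of ``splitting points''. Those filters are ultrafilters, so it suffices there that a parity class meet every member. For a block filter, the class must contain a subspace inside every member. We observe that it does, by adding vectors in pairs. The count can therefore be run directly in $E$, and we set it up so that the preliminary thinning is not needed.

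Two further elementary arguments, in \S\ref{sec:infinite} and \S\ref{sec:games}, remove the dependence on the field altogether.

\begin{thm}\label{thm:equiv}
Over any countable field, the following are equivalent for a block filter $\LF$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\LF$ is a $(p^+)$-filter.
\item $\LF$ is a spread $(p^+)$-filter.
\item $\LF$ is a strong $(p^+)$-filter.
\item $\LF$ is a strategic $(p^+)$-filter.
\item $\LF$ is a $+$-strategic $(p)$-filter.
\item $\LF$ satisfies the local Rosendal dichotomy.
\end{enumerate}
\end{thm}

Besides Theorem \ref{thm:main}, this contains three other results of \cite{filters}: (vi)$\Rightarrow$(i) (Theorem 4.1), (iv)$\Leftrightarrow$(v) (Theorem 5.5), and (i)$\Rightarrow$(iv) for $|F|=2$ (Corollary 2.4). To our knowledge, two parts are new. One is (i)$\Rightarrow$(iii) for infinite fields, which was left open in \cite{filters}. The other is (iii)$\Rightarrow$(iv) in $\ZFC$ for $|F|>2$, previously obtained from a measurable cardinal \cite[Theorem 8.3]{para}.\footnote{On the basis of an early version of \cite{para}, it is stated in \cite{filters} that a strong $(p^+)$-filter can consistently fail to be strategic. Theorem \ref{thm:strategic} below rules this out. The revised version of \cite{para} proves instead the large cardinal result just quoted.} The only result we use without proof is (i)$\Rightarrow$(vi), which is \cite[Theorem 1.1]{local}; nothing else below depends on it.

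\section{Fullness and long gaps}\label{sec:gaps}

Fullness alone provides block sequences whose gaps are as long as we please.

\begin{lemma}\label{lem:gaps}
Let $\LF$ be a full block filter, $\spn Y\in\LF$, and $f:\omega\to\omega$. There is a $Z=(z_n)\preceq Y$ with $\spn Z\in\LF$ and $f(\max z_n)<\min z_{n+1}$ for all $n$.
\end{lemma}

\begin{proof}
Given $v\neq0$, cut $\supp(v)$ between consecutive elements $i<j$ whenever $f(i)<j$, and let $N(v)$ be the number of resulting parts. For $u<w$,
\begin{equation}\label{eq:N}
N(u+w)=
\begin{cases}
N(u)+N(w)&\text{if } f(\max u)<\min w,\\
N(u)+N(w)-1&\text{otherwise.}
\end{cases}
\end{equation}

The set $D=\{v\neq 0:N(v)\text{ is even}\}$ is $\LF$-dense. Indeed, any infinite block sequence has a subsequence $(x_n)$ on which $N$ has constant parity and for which $f(\max x_m)<\min x_n$ whenever $m<n$. By \eqref{eq:N}, $N(\sum\lambda_nx_n)=\sum_{\lambda_n\neq0}N(x_n)$, so $\spn{x_0+x_1,\,x_2+x_3,\dots}\subseteq D$.

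By fullness, there is a $\spn Z\in\LF$ contained in $D\cap\spn Y$. The numbers $N(z_n)$, $N(z_{n+1})$ and $N(z_n+z_{n+1})$ are all even, so \eqref{eq:N} gives $f(\max z_n)<\min z_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(a) By the $(p)$-property, there is a $\spn Y\in\LF$ with $Y\preceq X_\emptyset$ and $Y\preceq^*X_{\vec a}$ for all $\vec a$. Choose $f(k)$ so that $Y/f(k)\preceq X_{\vec a}$ for each of the finitely many $\vec a$ whose entries are subsets of $\{0,\dots,k\}$, and take $Z$ from Lemma \ref{lem:gaps}. Then $Z\preceq X_\emptyset$, and for $\vec a=(\supp(z_0),\dots,\supp(z_n))$,
\[
Z/\vec a\preceq Y/f(\max z_n)\preceq X_{\vec a}.
\]

(b) Given $I_0<I_1<\cdots$, let $f(k)$ be the maximum of the first $I_m$ lying entirely above $k$. Apply Lemma \ref{lem:gaps} with $Y=(e_n)/\max I_0$.

(c) Given $(X_{\vec x})$, note that only finitely many $\vec x$ have a given support $\vec a$. Choose $\spn{X_{\vec a}}\in\LF$ contained in all of the corresponding $\spn{X_{\vec x}}$, and apply (a).
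\end{proof}

The proof of (b) did not use the $(p)$-property, so every full block filter is spread.

\section{Infinite fields}\label{sec:infinite}

In this section $F$ is infinite, so a gap must be long relative to the coefficients preceding it, and not just to their support. Enumerate $F\setminus\{0\}$ without repetition as $(c_k)_{k\in\omega}$. Suppose that $v=\sum_{j\leq r}a_je_{i_j}$, where $i_0<\dots<i_r$ and each $a_j\neq0$. The \emph{initial segments} of $v$ are the vectors $\sum_{j\leq s}a_je_{i_j}$ for $s\leq r$, and $v$ is \emph{monic} if $a_0=1$. The \emph{height} $h(v)$ is the least $k\geq\max v$ such that all of the ratios $a_{j+1}/a_j$ lie in $\{c_0,\dots,c_k\}$. Height is unchanged by nonzero scalar multiplication, and there are only finitely many monic vectors of each height.

\begin{lemma}\label{lem:height}
Let $\LF$ be a full block filter, and let $f:\omega\to\omega$ satisfy $f(k)\geq k$ for all $k$. There is a $W=(w_n)$ with $\spn W\in\LF$ and $f(h(w_n))<\min w_{n+1}$ for all $n$.
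\end{lemma}

\begin{proof}
Write $u\ll w$ for $f(h(u))<\min w$; this implies $u<w$. Split each $v\neq0$ into \emph{pieces} as follows. Remove the shortest initial segment $t$ of $v$ such that $t=v$ or $t\ll v-t$, and repeat with what remains. Consecutive pieces are related by $\ll$. Let $\ell(v)$ be the last piece of $v$, and note that $\ell(\lambda v)=\lambda\ell(v)$ for $\lambda\neq0$.

We claim that for $u<w$:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item if $\ell(u)\ll w$, then $\ell(u+w)=\ell(w)$;
\item if not, then $h(\ell(u+\lambda w))$ takes every sufficiently large value as $\lambda$ ranges over $F\setminus\{0\}$.
\end{enumerate}
When we split $u+\lambda w$, we first remove all the pieces of $u$ except the last. This leaves $\ell(u)+\lambda w$, whose first piece cannot be a proper initial segment of $\ell(u)$. In case (1) that piece is $\ell(u)$, and the claim follows. In case (2) it is longer than $\ell(u)$. Given $k\geq h(\ell(u)),h(w)$, choose $\lambda$ so that the first nonzero coefficient of $\lambda w$ is $c_k$ times the last one of $u$. Every initial segment $t$ of $\ell(u)+\lambda w$ longer than $\ell(u)$ then has height $k$, so $f(h(t))\geq k\geq\max w$. No further cut can be made, and the last piece is $\ell(u)+\lambda w$, of height $k$. This proves the claim.

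For $i<2$, let $D_i=\{v\neq0:h(\ell(v))\equiv i\pmod 2\}$. Any infinite block sequence has a subsequence $(x_n)$ whose terms all lie in one $D_i$ and satisfy $\ell(x_m)\ll x_n$ for $m<n$. By (1) and induction, a linear combination of the $x_n$ with last term $\lambda x_n$ has last piece $\lambda\ell(x_n)$. Hence $\spn{(x_n)}\subseteq D_i$. It follows that $D_0$ or $D_1$ is $\LF$-dense: otherwise, apply this to a block sequence lying below a witness to each failure.

By fullness, some $\spn Z\in\LF$ is contained in $D_0$ or in $D_1$. By (2), $\ell(z_n)\ll z_{n+1}$ for every $n$. Let $W$ list the pieces of $z_0$, then those of $z_1$, and so on. Then $w_n\ll w_{n+1}$ for all $n$, and $\spn W\in\LF$ because $\spn Z\subseteq\spn W$.
\end{proof}

\begin{thm}\label{thm:infinite}
If $F$ is infinite, then every $(p^+)$-filter $\LF$ on $E$ is a strong $(p^+)$-filter.
\end{thm}

\begin{proof}
Let $\spn{X_{\vec x}}\in\LF$ for $\vec x\in E^{[<\infty]}$. As this index set is countable, there is a $\spn Y\in\LF$, say $Y=(y_i)$, with $Y\preceq X_\emptyset$ and $Y\preceq^*X_{\vec x}$ for all $\vec x$. Let $E'$ be the span of $Y$, with $(y_i)$ as its distinguished basis. A sequence in $E'$ is a block sequence for this basis exactly when it is one for $(e_n)$, and the members of $\LF$ contained in $E'$ form a full block filter on $E'$. For the rest of the proof, ``$\min$'', ``height'' and ``monic'' refer to $(y_i)$.

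For each $k$, only finitely many block sequences $\vec x$ consist of monic vectors of $E'$ of height at most $k$. Choose $f(k)\geq k$ so that $y_i\in\spn{X_{\vec x}}$ for all such $\vec x$ and all $i>f(k)$. Apply Lemma \ref{lem:height} in $E'$ to obtain $W$, and rescale its terms to be monic. Then $W\preceq X_\emptyset$. Since $h(w_n)<\min w_{n+1}\leq h(w_{n+1})$, the sequence $\vec w=(w_0,\dots,w_n)$ is among those considered for $k=h(w_n)$. Every later term of $W$ is a combination of $y_i$ with $i>f(k)$, so $W/\vec w\preceq X_{\vec w}$.
\end{proof}

\section{Strategies and the restricted Gowers game}\label{sec:games}

The field is again arbitrary. In the last step of Lemma \ref{lem:height}, the sequence we wanted belonged to the filter because it lay \emph{above} one that did. The same device handles strategies. It is enough to find a member of the filter each of whose terms is spanned by finitely many moves of a single play.

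\begin{thm}\label{thm:strategic}
Every strong $(p^+)$-filter $\LF$ is $+$-strategic and strategic.
\end{thm}

\begin{proof}
A strategy for II in $G[X]$ restricts to one in $G_\LF[X]$, so it suffices to treat a strategy $\alpha$ for II in $G_\LF[X]$, where $\spn X\in\LF$. By a \emph{position} we mean a finite partial play, with I to move, in which II has followed $\alpha$. Let $\spn q$ be the set of nonzero vectors spanned by II's moves in the position $q$, and put
\[
D_q=\bigcup\{\spn r: r\text{ is a position properly extending }q\}.
\]
This set is $\LF$-dense. Indeed, given $\spn{X'}\in\LF$, we may assume $X'\preceq X$ and let I play $X'$ forever from $q$ on. The replies of $\alpha$ span an infinite-dimensional subspace of $\spn{X'}\cap D_q$. By fullness, we can choose $\spn{X_q}\in\LF$ contained in $D_q$.

Assign a position $q(\vec x)$ to each $\vec x\in E^{[<\infty]}$ by recursion, beginning with the empty position. If $x\in D_{q(\vec x)}$, let $q(\vec x\concat x)$ be a position $r$ properly extending $q(\vec x)$ with $x\in\spn r$. Otherwise let $q(\vec x\concat x)=q(\vec x)$.

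The strong $(p)$-property, applied to the sequences $X_{q(\vec x)}$, gives a $\spn Z\in\LF$ with $z_n\in D_{q(Z\restr n)}$ for all $n$. The positions $q(Z\restr n)$ therefore increase to an infinite play according to $\alpha$, and its outcome $Y$ has every $z_n$ in its span. Thus $\spn Y\supseteq\spn Z$, and $\spn Y\in\LF$.
\end{proof}

The converse direction below is part of \cite[Theorem 5.5]{filters}, where it is deduced from a dichotomy for analytic sets. One step of the usual combinatorial forcing argument (cf.~\cite{Rosendal}) is enough.

\begin{prop}\label{prop:full}
Every $+$-strategic $(p)$-filter $\LF$ is full.
\end{prop}

\begin{proof}
Let $D$ be $\LF$-dense. Call $\vec x\in E^{[<\infty]}$ \emph{good} if each $\spn Y\in\LF$ admits a $Z\preceq Y/\vec x$ with $\spn{\vec x\concat Z}\subseteq D$. The empty sequence is good.

We claim that if $\vec x$ is good and $\spn Y\in\LF$, then $\vec x\concat y$ is good for some $y\in\spn{Y/\vec x}$. If not, choose for each such $y$ a witness $\spn{Y_y}\in\LF$ to the failure. Take $\spn{Y'}\in\LF$ with $Y'\preceq Y$ and $Y'\preceq^*Y_y$ for all $y$. Since $\vec x$ is good, there is a $Z\preceq Y'/\vec x$ with $\spn{\vec x\concat Z}\subseteq D$. Some tail $Z'$ of $Z$ satisfies $Z'\preceq Y_{z_0}/(\vec x\concat z_0)$, and $\spn{\vec x\concat z_0\concat Z'}\subseteq D$. This contradicts the choice of $Y_{z_0}$.

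So II has a strategy in $G_\LF[(e_n)]$ which keeps the sequence of II's moves good. All of its outcomes span subsets of $D$, and one of these spans is in $\LF$.
\end{proof}

For completeness, we include Smythe's argument for \cite[Theorem 4.1]{filters}, arranged to yield fullness \cite[Proposition 3.6]{local} at the same time.

\begin{prop}\label{prop:dichotomy}
A block filter $\LF$ which satisfies the local Rosendal dichotomy for clopen sets is a $(p^+)$-filter.
\end{prop}

\begin{proof}
Let $D$ be $\LF$-dense and $\spn{X_k}\in\LF$ for $k\in\omega$. The sets $D_k=D\cap\spn{X_0}\cap\dots\cap\spn{X_k}$ are $\LF$-dense. Let $\spn X\in\LF$ witness the dichotomy for the clopen set $\A=\{(y_n):y_1\notin D_{\max y_0}\}$. Player II cannot force the outcome of $G[X]$ into $\A$, since I can answer $y_0$ with a block sequence spanning a subset of $D_{\max y_0}$. So I can force the outcome of $F[X]$ out of $\A$. As II may open with $\max y_0$ arbitrarily large, each $D_k$ contains the span of a tail of $X$. Hence $D\in\LF$, and $X\preceq^*X_k$ for all $k$.
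\end{proof}

\section{Summary and further questions}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Each of (ii), (iii) and (iv) implies (i), and so do (v) and (vi), by Propositions \ref{prop:full} and \ref{prop:dichotomy}. Assume (i). Then (ii) is Theorem \ref{thm:main}(b), and (iii) is Theorem \ref{thm:main}(c) or Theorem \ref{thm:infinite}, according to the size of $F$. Theorem \ref{thm:strategic} now gives (iv) and (v). Finally, (vi) is \cite[Theorem 1.1]{local}.
\end{proof}

\begin{figure}[ht]
\[
\xymatrix@R=1.6em{
\text{strategic $(p^+)$-filter}\ar@2{<->}[d]^{\text{ Theorem \ref{thm:strategic}}}\\
\text{strong $(p^+)$-filter}\ar@2{<->}[d]^{\text{ Theorems \ref{thm:main}(c) and \ref{thm:infinite}}}\\
\text{$(p^+)$-filter}\ar[d]\\
\text{full block filter}\ar[d]^{\text{ Lemma \ref{lem:gaps}}}\\
\text{spread block filter}}
\]
\caption{Implications in $\ZFC$, over any countable field.}
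\label{fig:summary}
\end{figure}

Figure \ref{fig:summary} records the resulting picture. In particular, Question 1 of \cite{filters}, on obtaining a non-strategic $(p^+)$-filter from the Continuum Hypothesis or Martin's Axiom, has a negative answer: no such filter exists. Two other problems raised in \cite{filters} are not settled by our arguments. For $|F|=2$, the first is Blass's question whether all ordered-union ultrafilters are stable.

\begin{ques}
Must a full block filter have the $(p)$-property?
\end{ques}

\begin{ques}
For $|F|>2$, does the existence of a stable ordered-union ultrafilter imply, in $\ZFC$, that of a $(p^+)$-filter on $E$?
\end{ques}

\end{document}
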